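# On the minimum number of libration points in the axisymmetric five-body problem: the convex and the concave configurations

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies of the axisymmetric restricted five-body problem have found eleven, thirteen or fifteen libration points when the four primaries form a convex kite. We prove that every convex kite has at least eleven libration points, of which between three and five are collinear. We also prove that every concave central configuration of four primaries, symmetric or not, has at least nine. All these bounds are attained. When one mass of a convex kite is sufficiently dominant, there are exactly eleven libration points and exactly four of them are linearly stable. This disproves the reported instability of all the libration points. Finally, we give a criterion for a Newton–Raphson basin of convergence to be the only one of infinite extent, and we verify it on an open set of kites. The proofs require no computer.

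## 1. Introduction

A test particle moving under the attraction of uniformly rotating primaries can remain at rest, in the rotating frame, only at the libration points. Two primaries always give five such points. Three primaries in the Lagrange triangle give eight, nine or ten, as Barros and Leandro [1] proved with computer assistance. For four primaries, special arrangements were treated by Ollongren [2] and by Santos and Vidal [3].

In the axisymmetric five-body problem the primaries form one of the kite central configurations parametrized by Érdi and Czirják [4]. Budzko and Shcherba [5] constructed the bifurcation curves of the convex case by symbolic and numerical computation, and the model was studied further by Gao et al. [6]. Our starting point is the work of Suraj et al. [7], who explored three one-parameter families of convex kites numerically. They found eleven, thirteen or fifteen libration points, and basins of infinite extent belonging to collinear points. They also concluded that no libration point is linearly stable (Sections 3 and 5 of [7]; its abstract says the opposite, apparently by a misprint). A companion paper [8] treats concave kites, some of which have nine libration points.

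The general theorems give much less. The number of libration points is finite [9, 10]. For $n$ arbitrary centers it lies generically between $n+1$ and $4^{n+2}$ [11], so the lower bound for four primaries is five. We know of no better proved lower bound covering all convex kites or all concave configurations.

In this paper we obtain the optimal lower bounds, eleven and nine. The second holds on the whole three-parameter family of concave configurations, of which kites form only a two-parameter part. We then give the exact count and stability for kites with a dominant mass, and study the extent of their basins.

Our method is to construct regions on whose boundaries the effective potential cannot attain its minimum. Xia [12] used this type of argument to produce convex central configurations. Our sign computations are in the spirit of the perpendicular bisector theorem of Conley and Moeckel [13], and the topological count is the standard one, as in [11].

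The paper is arranged as follows. Section 2 describes the model. Section 3 deals with the number and the stability of the libration points, and Section 4 with the basins of convergence. Section 5 collects the conclusions, and Section 6 lists what remains open.

## 2. Properties of the dynamical system

The primaries $P_1,\dots,P_4$ have positive masses $m_i$ with sum 1, mutual distances $r_{ij}$ and center of mass $O$. The test particle is at $q=(x,y)$, and $r_i=|q-P_i|$. Its equations of motion are $\ddot x-2\dot y=\Omega_x$ and $\ddot y+2\dot x=\Omega_y$, where

$$\Omega=\frac1\Delta\sum_i\frac{m_i}{r_i}+\frac12|q-O|^2$$

and $\Delta$ is the squared angular velocity. The libration points are the critical points of $\Omega$. There are none outside the plane, since every primary attracts towards it.

Put $\Phi(r)=\Delta r^2/2+1/r$ and $\sigma(r)=\Delta-r^{-3}$. Up to a constant, $\Delta\,\Omega=\sum m_i\Phi(r_i)$. Hence

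$$\Delta\,\nabla\Omega=\sum_i m_i\sigma(r_i)(q-P_i),\qquad \Omega_{xx}+\Omega_{yy}=2+\frac1\Delta\sum_i\frac{m_i}{r_i^3}>0. \tag{1}$$

The primaries form a central configuration when

$$\sum_{j\ne i}m_j\sigma(r_{ij})(P_i-P_j)=0,\qquad i=1,\dots,4. \tag{2}$$

A change of the unit of length can make $\Delta=1$, and it affects none of our conclusions.

We recall the classical relations of Dziobek [14]. Suppose that no three primaries are collinear, and choose nonzero $\lambda_i$ with $\sum\lambda_i=0$ and $\sum\lambda_iP_i=0$. Consider the symmetric matrix with zero row sums and off-diagonal entries $m_im_j\sigma(r_{ij})$. By (2), each of its rows is proportional to $(\lambda_j)$. Thus $m_im_j\sigma(r_{ij})=\kappa\lambda_i\lambda_j$, and

$$\sigma(r_{12})\sigma(r_{34})=\sigma(r_{13})\sigma(r_{24})=\sigma(r_{14})\sigma(r_{23}). \tag{3}$$

Here $\kappa\neq0$, because four coplanar points cannot be equidistant. In a convex quadrilateral some diagonal is longer than some side, and in a concave one the longest distance is a side of the outer triangle. This forces $\kappa>0$. So $\sigma$ is positive on the diagonals and negative on the sides in the convex case. It is positive on the outer sides and negative on the inner distances in the concave case.

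For a **convex kite** we use the angles and the unit of length of [7], with the origin at the intersection of the diagonals:

$$P_1=(A,0),\quad P_2=(-B,0),\quad P_{3,4}=(0,\pm1),\quad m_3=m_4=m,$$
$$A=\tan\alpha,\quad B=\tan\beta,\quad a=r_{13}=\sec\alpha,\quad b=r_{23}=\sec\beta,\quad L=A+B.$$

We label the primaries so that $\beta\le\alpha$. The signs of $\sigma$ give $a,b<\Delta^{-1/3}<\min(2,L)$. In particular $\alpha<60^\circ$ and $\alpha+2\beta>90^\circ$. Equations (2) give

$$m_1L\sigma(L)=-2mB\sigma(b),\quad m_2L\sigma(L)=-2mA\sigma(a),\quad m_1A\sigma(a)=m_2B\sigma(b). \tag{4}$$

Using $\sigma(L)\sigma(2)=\sigma(a)\sigma(b)$, we obtain

$$\frac{m_1}{m}=\frac{2B}{L}\,\frac{b^{-3}-1/8}{a^{-3}-L^{-3}},\qquad \frac{m_2}{m}=\frac{2A}{L}\,\frac{a^{-3}-1/8}{b^{-3}-L^{-3}}, \tag{5}$$

$$\nu:=\frac{m_1A}{m_2B}=\Big(\frac ab\Big)^6\frac{(8-b^3)(L^3-b^3)}{(8-a^3)(L^3-a^3)}\ge\Big(\frac ab\Big)^6. \tag{6}$$

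A libration point on the axis $y=0$ is called *collinear*. Auxiliary symbols introduced below are local to each proof.

## 3. The number of the libration points and their linear stability

**Theorem 1.** *For every convex kite, $\Omega$ has at least four local minima, and there are at least eleven libration points.*

**Theorem 2.** *For every concave central configuration of four primaries, $\Omega$ has at least three local minima, and there are at least nine libration points.*

Section 3.3 shows that both bounds are attained. The following lemma reduces the theorems to their statements about minima.

**Lemma 1.** *The indices of the libration points, as zeros of $\nabla\Omega$, add up to $-3$. If $\Omega$ has $k$ local minima, there are at least $2k+3$ libration points.*

*Proof.* There are finitely many libration points [9, 10]. The field $\nabla\Omega$ has winding number 1 on a large circle and on a small circle about each primary, so the sum is $1-4$.

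By (1), the Hessian always has a positive eigenvalue. By the splitting lemma, near a critical point $\Omega=u^2+g(v)$ in suitable coordinates. The index is therefore $-1$, $0$ or $1$, and it is $1$ exactly at local minima. Hence $k+3$ points have index $-1$. ∎

### 3.1. Case I: the convex configuration

For $i=1,2$, let $D_i$ be the open disc bounded by the circle through $P_i,P_3,P_4$. Let $\Gamma_i$ be the open arc of that circle which joins $P_i$ to $P_3$ and avoids $P_4$.

**Lemma 2.** *At each point of $\Gamma_i$, the potential has a negative derivative in some direction pointing out of $D_i$.*

*Proof.* We do not use $\beta\le\alpha$, so it suffices to take $i=2$. Use polar coordinates $(\rho,\vartheta)$ about $P_2$. The other primaries have polar angles $\vartheta_1=0$ and $\vartheta_{3,4}=\pm(90^\circ-\beta)$. Subtracting equation (2) for $P_2$ from (1) gives

$$\frac{\Delta}{\rho}\,\Omega_\vartheta=\sum_{k\ne2}m_kr_{2k}\,(r_{2k}^{-3}-r_k^{-3})\sin(\vartheta-\vartheta_k).$$

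Along $\Gamma_2$ the function $r_1^2$ is affine in $x$, and it passes from $L^2$ to $a^2<L^2$. So the term $k=1$ is negative.

On $\Gamma_2$ we have $\vartheta=90^\circ-\psi$ with $0<\psi<\beta$, and the law of sines gives $r_{3,4}=b\sin(\beta\mp\psi)/\sin\beta$. The terms $k=3,4$ add up to

$$\frac m{b^2}\Big[2\sin\beta\cos\psi-\sin^3\beta\,\big(\csc^2(\beta-\psi)+\csc^2(\beta+\psi)\big)\Big].$$

This is negative because $\csc^2$ is convex. Finally, increasing $\vartheta$ at fixed $\rho$ leads transversally out of $D_2$. ∎

**Lemma 3.** *(i) If $\beta<\alpha$, then $\Omega_x(0,y)<0$ for $y>1$.*

*(ii) On the prolongation of $P_1P_3$ beyond $P_3$, the normal derivative of $\Omega$ towards the side containing $P_2$ is negative.*

*Proof.* (i) Here $\Delta\,\Omega_x=m_2B\sigma(r_2)-m_1A\sigma(r_1)$. By (4), this expression vanishes at $y=1$. Its derivative is $3y(m_2B/r_2^5-m_1A/r_1^5)$, which is negative by (6), since $r_1/r_2\le a/b$ and $a>b$.

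(ii) Let $t$ be the distance from $P_3$. By (1), the normal derivative is a negative multiple of $G(t)=\sigma(r_4)+\chi\sigma(r_2)$, for a constant $\chi>0$. Equation (2) gives $G(0)=0$. Thus, by (3),

$$\chi=-\frac{\sigma(2)}{\sigma(b)}=\frac{a^{-3}-1/8}{b^{-3}-L^{-3}}.$$

With $\gamma=\alpha+\beta-90^\circ$ and $t_0=b\sin\gamma$, we have

$$\frac{G'(t)}3=E(t)-\chi\frac{t_0-t}{r_2^5},\qquad E(t)=\frac{t+2\cos\alpha}{r_4^5}.$$

We show that $G'>0$. Only the case $\gamma>0$, $0\le t<t_0$ needs attention. Put $g=-\cos2\alpha\in(0,\frac12)$. The three quantities

$$\sin\gamma,\qquad t_0=B\sin\alpha-\cos\alpha,\qquad \cos\beta\sin\gamma=-\tfrac12[\cos(\alpha+2\beta)+\cos\alpha]$$

increase with $\beta$. They are therefore at most $g$, $g/\cos\alpha$ and $g\cos\alpha$, respectively.

For $u>0$ we have $u(4-u^2)\le5u-2u^2<\sqrt3(1+u^2)$. Taking $u=2\sin\alpha/(t+2\cos\alpha)$, we find

$$\frac{E'}{E}=-\frac{u(4-u^2)}{2(1+u^2)\sin\alpha}\ge-\frac{\sqrt3}{2\sin\alpha}\ge-\frac1{t_0}.$$

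The last step uses $\sqrt3\,g\le\sqrt{1-g^2}=\sin2\alpha$. Hence

$$E(t)\ge E(0)e^{-t/t_0}\ge\frac{\cos\alpha}{16}\Big(1-\frac t{t_0}\Big).$$

The angle at $P_3$ is obtuse, so $L^2>2b^2$. Convexity of $\cos^3\alpha=((1-g)/2)^{3/2}$ in $g$ gives $\cos^3\alpha-\frac18\le(2^{-3/2}-\frac18)(1-2g)$. Together these yield $\chi/b^3\le2^{-3/2}(1-2g)$. Also $r_2\ge b\cos\gamma$ and $\cos^5\gamma\ge1-\frac52g^2$. Therefore

$$\chi\frac{t_0-t}{r_2^5}\le\frac{4\sqrt2\,g(1-2g)}{1-\frac52g^2}\cdot\frac{\cos\alpha}{16}\Big(1-\frac t{t_0}\Big).$$

The first factor on the right is less than 1, because $(8\sqrt2-\frac52)g^2-4\sqrt2\,g+1$ has negative discriminant. ∎

It remains to control the axis. The collinear point beyond $P_2$ need not be a saddle. The next lemma shows that, if it is a minimum, a second collinear minimum accompanies it.

**Lemma 4.** *Do not assume $\beta\le\alpha$. Suppose that a collinear libration point with $x<-B$ has $\Omega_{yy}\ge0$. Then $\beta<\alpha$, and $\Omega$ has a local minimum at a collinear point with $-B<x<0$.*

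*Proof.* Write $x=-B+t$, $r=\sqrt{1+(B-t)^2}$, $k=L/(L-t)$ and $W=\sum m_i\sigma(r_i)$. On the axis, for $t<L$ and $t\neq0$,

$$\Delta\,\Omega_x=tW-m_1L\sigma(L-t)-2mB\sigma(r),\qquad \Delta\,\Omega_{yy}=W+6m/r^5.$$

At a libration point we eliminate $W$ and use (4). This gives $\Delta\,\Omega_{yy}=Y(t):=mY_3(t)-m_1Y_1(t)$, where

$$Y_1=\frac{k+k^2+k^3}{L^3},\qquad Y_3=\frac6{r^5}-2B\frac{r^{-3}-b^{-3}}t=\frac6{r^5}-\frac{3B(2B-t)}{\xi^5}. \tag{7}$$

Here $\xi$ lies between $r$ and $b$, by the mean value theorem applied to $s^{-3/2}$. Both functions extend continuously to $t=0$. Put $\eta=B^2$, $p=AB$ and $v=L^2-a^2=\eta+2p-1>0$.

*Step 1: $B<1$ and $Y(0)>0$.* At the given point $t<0$, so (7) gives $Y_3<6(1-\eta)/r^5$. Since $Y\ge0$, we must have $B<1$.

The inequality $a<L$ means $b^2<2BL$, so $r^2/b^2\ge1+|t|/L=1/k$. Thus $r^{-5}\le k^2b^{-5}$, while $Y_1\ge3k^2/L^3$. Hence $0\le Y(t)<k^2Y(0)$. By (5), the inequality $Y(0)>0$ reads

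$$\frac BL\Big(1-\frac{b^3}8\Big)<\Big(\frac{L^3}{a^3}-1\Big)\frac{1-\eta}{b^2}. \tag{8}$$

*Step 2: $A>B$.* Suppose that $A\le B<1$, and let $s=\sin\beta$. The left side of (8) exceeds $\frac12(1-2^{-3/2})>\frac14$. In this range $L/a=\sin\alpha+B\cos\alpha$ increases with $\alpha$, so $1<L/a\le2s<\sqrt2$. The right side of (8) is then at most

$$(8s^3-1)(1-2s^2)\le2(4s^2-1)(1-2s^2)\le\tfrac14,$$

a contradiction.

*Step 3: $p>2/3$.* We have $(L/a)^3-1\le3Lv/(2a^3)$ and $b^5\le(1+\eta)^2(1+\eta/2)\le1+\frac52\eta+\frac52\eta^2$. Multiplying (8) by $16ALb^2/p$ therefore gives

$$14+11\eta-5\eta^2<24\,\frac{AL^2}{a^3}\,\frac vp\,(1-\eta). \tag{9}$$

Suppose that $p\le\frac23$. Then $v/p\le(1+3\eta)/2$. We also claim that

$$AL^2/a^3\le4(2/5)^{3/2}<49/48.$$

For $A^2\le\frac23$ this follows from $L<2A$. For $A^2\ge\frac23$ the left side is at most $(A^2+\frac23)^2/(Aa^3)$. That function equals $4(2/5)^{3/2}>1$ at $A^2=\frac23$, decreases until $A^2=2$, and then increases to the limit 1. This proves the claim.

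Now (9) implies $127\eta^2-54\eta+7<0$, which is impossible because the discriminant is negative.

*Step 4: $Y>0$ on $(0,B]$.* On this interval $\xi>r$, so

$$\frac{Y_3(t)}{Y_3(0)}>\Psi(t):=\Big(\frac br\Big)^5\Big(1+\frac{Bt}{2(1-\eta)}\Big).$$

Since $B<1$, the function $\log\Psi$ is concave on $[0,B]$. The function $\log Y_1$ is convex, as $Y_1$ is a sum of log-convex functions. At $t=B$ we have $k=1+\eta/p<1+\frac32\eta$, and so

$$\frac{Y_1(B)}{Y_1(0)}<1+3\eta+3\eta^2+\tfrac98\eta^3<\big(1+\tfrac52\eta+\tfrac{15}8\eta^2\big)\big(1+\tfrac12\eta+\tfrac12\eta^2\big)\le\Psi(B).$$

As $\Psi(0)=1$, it follows that $\Psi\ge Y_1/Y_1(0)$ on all of $[0,B]$. Together with $Y(0)>0$, this gives $Y>0$.

*Step 5: $\Omega_x(0,0)>0$.* By (4),

$$\Delta\,\Omega_x(0,0)=m_1A(A^{-3}-a^{-3})-m_2B(B^{-3}-b^{-3}).$$

We have $B^{-3}-b^{-3}=B^{-3}b^{-2}\big(\sin\beta+\frac1{1+\sin\beta}\big)$, and the last factor increases with the angle. It therefore suffices to prove $\nu\ge(A/B)^3(a/b)^2$.

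The function $\sinh(3z/2)/\sinh z$ increases for $z>0$. Hence, for every $R>a$,

$$\frac{R^3-b^3}{R^3-a^3}\ge\sqrt{\frac ba}\;\frac{R^2-b^2}{R^2-a^2}.$$

Apply this in (6) with $R=2$ and $R=L$, and put $\delta=A^2-B^2$, $u=3-A^2$, $w=\eta+p^2$. It remains to show

$$(1+\delta/u)(1+\delta/v)\ge(1+\delta/w)^{3/2}.$$

Since $(1+z)^{3/2}\le1+\frac32z+\frac38z^2$ for $z\ge0$, it is enough that $w/u$ and $w/v$ have sum at least $\frac32$ and product at least $\frac38$. Using $w-v=(1-p)^2$ and $\eta<p$, we find

$$\frac wu=\frac{p^2(1+A^2)}{A^2(3-A^2)}\ge p^2>\frac49,\qquad \frac wv\ge1+\frac{(1-p)^2}{p+p^2}.$$

The bound on the product follows, and so does the bound on the sum if $p^2\ge\frac12$. If $p^2<\frac12$, the last fraction exceeds $0.07>\frac1{18}$, and the sum exceeds $\frac49+1+\frac1{18}=\frac32$.

*Conclusion.* By Step 5, the minimum of $\Omega(x,0)$ on $(-B,0]$ is attained at an interior point. This is a libration point, and $\Omega_{yy}>0$ there by Step 4. Since $\Omega$ is even in $y$, we have $\Omega(x,y)\ge\Omega(x,0)$ nearby. So the point is a local minimum in the plane. ∎

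**Proof of Theorem 1.** Let $H$ be the closed half-plane bounded by the line $P_1P_3$ and containing $P_2$. Define

$$R_1=\{x\ge0,\ y\ge0\}\setminus D_1,\qquad R_2=\big(\{x\le0,\ y\ge0\}\cap H\big)\setminus D_2.$$

Apart from primaries, the boundary of $R_i$ consists of three disjoint pieces: the arc $\Gamma_i$, the axis beyond $P_i$, and one ray of Lemma 3. (The ray in Lemma 3(ii) avoids the closure of $D_2$, because $\alpha+2\beta<180^\circ$.)

The potential tends to $+\infty$ at the primaries and at infinity. It therefore attains its minimum over $R_i$ at some point $M_i$. By Lemmas 2 and 3, $M_i$ is an interior point or lies on the axis, provided that $\beta<\alpha$ when $i=1$. In either case the symmetry in $y$ makes $M_i$ a local minimum of $\Omega$ in the plane.

If $\alpha=\beta$, Lemma 4 shows that $M_2$ is an interior point. Its reflections in the two diagonals give four minima.

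Let $\beta<\alpha$. Lemma 4, with $P_1$ and $P_2$ interchanged, shows that $M_1$ is an interior point. Thus $M_1$ and its mirror image are two minima with $x>0$. If $M_2$ is an interior point, it and its mirror image are two minima with $x<0$. Otherwise $M_2$ is collinear, and Lemma 4 supplies a second minimum with $x<0$. Lemma 1 completes the proof. ∎

**Proposition 1.** *Every convex kite has exactly one collinear libration point beyond each of $P_1$ and $P_2$, and between one and three in the segment $P_1P_2$. The total of five occurs.*

*Proof.* On each of the three intervals, $\Omega_x(x,0)$ runs from $-\infty$ to $+\infty$. Moreover,

$$\Delta\,\Omega_{xx}(x,0)=\Delta+\frac{2m_1}{r_1^3}+\frac{2m_2}{r_2^3}-\frac{2m(1-2x^2)}{(1+x^2)^{5/2}}.$$

For $x<-B$ the last fraction can be positive only if $B^2<\frac12$, and it is then less than $2m(1-2B^2)/b^3$. By (4), $2m/b^3=2m\Delta+m_1L\sigma(L)/B$. Also

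$$L\sigma(L)\le3\Delta(L-\Delta^{-1/3})<3\Delta(L-a),\qquad L-a=B-\frac1{a+A}<B-\frac14\le B^2.$$

Since $3B(1-2B^2)<1$, the fraction is less than $(2m+m_1)\Delta<\Delta$. Hence $\Omega_{xx}>0$ for $x<-B$. The same argument applies for $x>A$.

Between $P_1$ and $P_2$, a zero of $\Omega_{xx}$ satisfies $x^2<\frac12$ and

$$\Big(\Delta+\frac{2m_1}{r_1^3}+\frac{2m_2}{r_2^3}\Big)\frac{(1+x^2)^{5/2}}{1-2x^2}=2m.$$

The left side is strictly log-convex, so there are at most two such zeros. Rolle's theorem leaves at most three libration points.

As $\alpha=\beta\to60^\circ$, we have $m\to\frac12$ and $\Delta\to\frac18$. Then $\Omega_x(0,0)=0$ and $\Omega_{xx}(0,0)\to-7$, which forces three points in the segment. ∎

### 3.2. Case II: the concave configuration

Let $P_4$ lie inside the triangle $P_1P_2P_3$. No symmetry is assumed. By (3) and the signs of $\sigma$,

$$r_{ij}\ge r_{ik}\iff r_{k4}\ge r_{j4},\qquad\{i,j,k\}=\{1,2,3\}. \tag{10}$$

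The triangle is acute. Indeed, suppose that the angle at $P_3$ is at least $90^\circ$. Then (10) gives $r_{34}\ge r_{14}$ and $r_{34}\ge r_{24}$. Taking $P_3$ as origin and writing $P_4=sP_1+s'P_2$, we get $s,s'\ge\frac12$, which contradicts $s+s'<1$.

**Lemma 5.** *On the line through any side of the triangle, the outward normal derivative of $\Omega$ is negative inside the side and positive beyond its ends.*

*Proof.* Take $P_1=(0,0)$ and $P_2=(\ell,0)$, and put $p=r_{13}$, $c=r_{23}$, $d=r_{24}$, $e=r_{14}$. We may assume $p\ge c$, so that $d\ge e$ by (10). The abscissas of $P_3$ and $P_4$ then satisfy $0<x_4\le\ell/2\le x_3<\ell$.

By (1), the outward derivative at $(t,0)$ is $G(t)=c_3\sigma(r_3)+c_4\sigma(r_4)$, with constants $c_3,c_4>0$. By (2), $G(0)=G(\ell)=0$. Beyond either end both distances increase, so $G>0$ there.

Put $T=2x_3-\ell=(p^2-c^2)/\ell$. If $0<t<\ell$ and $t\le2x_4$, then $r_3<p$ and $r_4\le e$, so $G<0$. If $0<t<\ell$ and $t\ge T$, then $r_3\le c$ and $r_4<d$, so again $G<0$. There remains the gap $2x_4<t<T$, which is empty if $x_3-x_4\le\ell/2$.

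*(a) The case $p\le\ell$.* Since $d<c$, we have $2\ell(x_3-x_4)=p^2-c^2+d^2-e^2<\ell^2$. There is no gap.

*(b) The case $\ell<p$ and $\ell\le c$.* Write $P_4-P_2=s(P_1-P_2)+s'(P_3-P_2)$, and let $\Pi=(P_1-P_2)\cdot(P_3-P_2)>0$. By (10), $r_{24}\ge r_{34}$, which gives $2s\Pi\ge(1-2s')c^2>(2s-1)c^2$. Hence

$$\ell(x_3-x_4)=s\ell^2-(1-s')\Pi<s(\ell^2-\Pi)<\ell^2/2.$$

The last step is immediate for $s\le\frac12$ and uses the preceding inequality for $s>\frac12$. Again there is no gap.

*(c) The case $c<\ell<p$.* From $G(0)=G(\ell)=0$, the function $G$ is a positive multiple of $Q_3-Q_4$, where

$$Q_3=\frac{c^{-3}-r_3^{-3}}{c^{-3}-p^{-3}},\qquad Q_4=\frac{r_4^{-3}-d^{-3}}{e^{-3}-d^{-3}}.$$

In the gap, $c<r_3<p$ and $e<r_4<d$. Put $k=c/p$. Convexity of $s^{3/2}$ gives

$$Q_3\le k^{-3}\frac{r_3^2-c^2}{p^2-c^2}=k^{-3}\Big(1-\frac t\ell\Big)\Big(1-\frac tT\Big),$$
$$Q_4\ge\frac{e^3}{r_4^3}\,\frac{d^2-r_4^2}{d^2-e^2}>\frac{e^3}{r_4^3}\,\frac{\ell-t}{\ell-2x_4}.$$

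Thus

$$\frac{Q_3}{Q_4}<\Big[\frac{r_4^3}{e^3}\Big(1-\frac tT\Big)\Big]\Big[k^{-3}\Big(1-\frac{2x_4}\ell\Big)\Big]. \tag{11}$$

The angle $\varphi$ at $P_1$ is the smallest angle of the triangle. Therefore $X=2x_4/e$ satisfies $1\le2\cos\varphi<X<2$. Also $e>p-r_{34}>p-c$, and so

$$\frac Te<\frac{p+c}\ell=2\cos\varphi+\frac{pc+c^2-\ell^2}{p\ell}<X+1.$$

Consequently $\tau=(t-2x_4)/e$ lies in $(0,1)$, and the first bracket in (11) is less than

$$\frac{(1+X\tau+\tau^2)^{3/2}(1-\tau)}{1+X}.$$

For $X=2$ this is at most $\frac9{16}$. For $X=1$ its maximum, attained at $\tau=(1+\sqrt{33})/16$, is less than $0.59$. The numerator is convex in $X$ and the denominator is affine, so the expression is less than $\frac35$ for all $X\in[1,2]$.

For the second bracket we use

$$\frac{2x_4}\ell>\frac{2(p-c)\cos\varphi}\ell=(1-k)\frac{p^2+\ell^2-c^2}{\ell^2}\ge(1-k)(2-k^2).$$

The bracket is thus less than $(2k+k^2-k^3-1)/k^3$. This is less than $\frac53$ precisely when $8k^3-3k^2-6k+3>0$. On $k>0$ that cubic has its minimum at $k_0=(1+\sqrt{17})/8$, with value $(11-17k_0)/4>0$.

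Hence $Q_3<Q_4$, and $G<0$ in the gap. ∎

**Proof of Theorem 2.** For each side $P_iP_j$, consider the closed unbounded region beyond it, lying between the prolongations of $P_kP_i$ and $P_kP_j$. By Lemma 5, $\Omega$ decreases into this region at every boundary point other than a primary. Its minimum over the region is therefore attained in the interior. The three interiors are disjoint, and Lemma 1 applies. ∎

### 3.3. Case III: a dominant primary

The characteristic equation at a libration point is $\lambda^4+k_1\lambda^2+k_0=0$, where $k_1=4-\Omega_{xx}-\Omega_{yy}$ and $k_0=\Omega_{xx}\Omega_{yy}-\Omega_{xy}^2$. The point is unstable if $k_0<0$. It is linearly stable if

$$k_1>0,\qquad 0<4k_0<k_1^2. \tag{12}$$

**Theorem 3.** *There is $m_*<1$ such that every convex kite with $m_1>m_*$ has exactly eleven libration points, all nondegenerate. Exactly four of them are linearly stable.*

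Fix $\alpha\in(30^\circ,60^\circ)$ and let $\beta$ decrease to $45^\circ-\alpha/2$. Then $L/a\to1$. By (5), $m_1\to1$, while $m_2/m$ has a positive finite limit. Stable points therefore occur in each of the three families $\alpha=43.5^\circ$, $55.5^\circ$, $59^\circ$ examined in [7]. A dominant mass is also the regime in which Roberts [15] found numerically that the kite itself can be stable.

The proof uses the coorbital reduction of Hall and Moeckel (see [16]). Take $\Delta=1$, use polar coordinates $(\rho,\varphi)$ about $P_1$, and put

$$f(\varphi)=\sin\varphi\,\Big(1-\frac1{8s^3}\Big),\qquad s=|\sin(\varphi/2)|.$$

Direct differentiation gives

$$f'=\cos\varphi+\frac{2-s^2}{8s^3},\qquad f'''=-\cos\varphi+\frac{24-20s^2+s^4}{32s^5}.$$

Thus $f'>-1$ everywhere, $f'\ge\frac94$ on $(0,\pi/3]$, and $f'<0$ on $[2\pi/3,\pi]$. Also $f'''>0$, a property used by Albouy and Fu [17]. Indeed, the last fraction is positive, and it exceeds 1 when $\cos\varphi\ge0$.

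**Lemma 6.** *Consider a sequence of central configurations with $\varepsilon=1-m_1\to0$. For $k=2,3,4$, suppose that $m_k/\varepsilon\to\mu_k\ge0$, and that the $P_k$ tend to distinct points of the unit circle, with angles $\varphi_k$. Put*

$$F(\varphi)=\sum_{\mu_k>0}\mu_kf(\varphi-\varphi_k).$$

*Assume that the zeros of $F$ are simple, that exactly $n$ of them have $F'<0$, and that $F'(\varphi_k)>0$ whenever $\mu_k=0$. Then eventually the libration points consist of $n+6$ nondegenerate saddles and $n+3$ nondegenerate, linearly stable minima.*

*Proof.* The gradient does not vanish in fixed neighborhoods of $P_1$ and of infinity. Away from the limiting primaries, $\Omega\to\Phi(\rho)$ with all derivatives. So every sequence of libration points has a subsequence converging to a point of the unit circle.

Suppose first that this point is not the limit of a primary. Nearby, the map $(\Omega_\rho,\Omega_\varphi/\varepsilon)$ converges in $C^1$. On the unit circle its limit equals $(0,F)$ and has Jacobian $3F'$. So the point corresponds to a zero of $F$, and each such zero is approached by exactly one libration point. There $k_1\to1$ and $k_0/\varepsilon\to3F'$.

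Suppose next that $u=q-P_k\to0$. Put $U=\Omega-m_k\Phi(r_k)$ and $\zeta=m_k(|u|^{-3}-1)$. The equilibrium equation is $\zeta u=\nabla U(q)$. By (2), $\nabla U(P_k)=0$. In the radial and tangential directions, the Hessian of $U$ tends to $\operatorname{diag}(3,0)$. Along a subsequence, $u/|u|$ therefore tends to an eigenvector of this matrix, and $\zeta$ tends to its eigenvalue.

- *Radial limit.* Here $\zeta\to3$. With $u=m_k^{1/3}w$, the function $m_k^{-2/3}(\Omega-U(P_k))$ tends to $\frac32w_1^2+1/|w|$, locally in $C^2$. The limit has exactly two critical points, $(\pm3^{-1/3},0)$, both with Hessian $\operatorname{diag}(9,-3)$. This case gives exactly two saddles near each small primary.

- *Tangential limit.* The function $U_\varphi/\varepsilon$ vanishes at $P_k$ and converges in $C^1$ nearby. Hence $\Omega_\varphi=0$ gives $\zeta/\varepsilon\to c:=\sum_{j\ne1,k}\mu_jf'(\varphi_k-\varphi_j)$. Since $u\to0$, this forces $\mu_k=0$, and so $c=F'(\varphi_k)>0$. The Hessian of $m_k\Phi(r_k)/\varepsilon$ tends to $\operatorname{diag}(-c,2c)$, and its gradient tends to zero. Thus $\Omega_{\rho\rho}\to3$, $\Omega_{\rho\varphi}=\mathcal O(\varepsilon)$ and $\Omega_{\varphi\varphi}/\varepsilon\to3c$. It follows that $k_1\to1$ and $k_0/\varepsilon\to9c>0$.

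Eventually, then, there are exactly $n+6$ saddles, and every other libration point is a nondegenerate minimum satisfying (12). By Lemma 1, there are $n+3$ such minima. ∎

**Proof of Theorem 3.** It suffices to show that every sequence of convex kites with $m_1\to1$ has a subsequence on which the conclusion holds. By (4), $\sigma(a)$ and $\sigma(L)$ are $\mathcal O(\varepsilon)$. After rescaling to $\Delta=1$, the small primaries are therefore at distance $1+\mathcal O(\varepsilon)$ from $P_1$. Passing to a subsequence, we have $\varphi_2=0$ and $\varphi_{3,4}=\pm\theta$ with $\theta\in[\pi/6,\pi/3]$, and

$$F(\varphi)=\mu_2f(\varphi)+\mu_3\big[f(\varphi-\theta)+f(\varphi+\theta)\big].$$

If $\mu_3=0$, then $F=f$. Its zeros $\pm\pi/3$ and $\pi$ are simple, only $\pi$ has $F'<0$, and $F'(\pm\theta)>0$.

If $\mu_3>0$, then $F'>0$ for $|\varphi|<\theta$, because $f'(\theta-|\varphi|)+f'(\theta+|\varphi|)>\frac94-1$. On $(\theta,2\pi-\theta)$, the function $F$ runs from $-\infty$ to $+\infty$, with $F'''>0$, $F(\pi)=0$ and $F'(\pi)<0$. It therefore has exactly three zeros there. They are simple, and only $\pi$ has $F'<0$.

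In both cases Lemma 6 applies with $n=1$. ∎

Theorem 3 shows that Theorem 1 is sharp. For Theorem 2, put three equal small masses at the vertices of an equilateral triangle centered at the dominant primary. The cosine terms in $F'$ cancel, so $F'>0$ and $n=0$. Lemma 6 gives exactly nine libration points, in agreement with [2].

## 4. The Newton–Raphson basins of convergence

The Newton–Raphson map is $\mathcal N(q)=q-(\operatorname{Hess}\Omega)^{-1}\nabla\Omega$. The basin of a libration point consists of the initial conditions whose iterates are all defined and converge to that point.

**Proposition 2.** *For a convex kite, suppose that the center of mass lies in the basin of a nondegenerate libration point. Then that point is collinear, its basin contains the exterior of a disc, and all the other basins are bounded.*

*Proof.* As $|q|\to\infty$, we have $\nabla\Omega=q-O+\mathcal O(|q|^{-2})$ and $\operatorname{Hess}\Omega=I+\mathcal O(|q|^{-3})$. Hence $\mathcal N(q)\to O$. The basin of a nondegenerate point is open, so it contains every sufficiently distant $q$. The point is collinear because the axis contains $O$ and is invariant under $\mathcal N$. ∎

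**Theorem 4.** *If $m_*$ is close enough to 1, the following holds for every convex kite with $m_1>m_*$. There is exactly one libration point between $P_1$ and $P_2$. If also $m_2>(1-m_1)^3$, its basin contains the exterior of a disc, and the other ten basins are bounded.*

Both conditions on the masses hold for each fixed $\alpha\in(30^\circ,60^\circ)$ when $\beta$ is close enough to $45^\circ-\alpha/2$.

*Proof.* Take $\Delta=1$. On the segment $P_1P_2$ write $t=r_{12}-\rho$, where $r_{12}=1+\mathcal O(\varepsilon)$. Then

$$h(\rho):=\Omega_\rho=g(\rho)+\frac{m_2}{t^2},\qquad g(\rho)=m_1(\rho-\rho^{-2})+\mathcal O(\varepsilon),$$

with the error bounded in $C^2[0,r_{12}]$. By (2), $g(r_{12})=0$.

For small $\varepsilon$, $g$ is increasing and concave. So $h'>0$, and $h$ has a unique zero $\rho_*$. At this zero $t\to0$ and $m_2/t^3\to3$ as $\varepsilon\to0$. Consequently $h''=g''+6m_2/t^4>0$ on $[\rho_*,r_{12})$.

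Now let $m_2>\varepsilon^3$. From $\rho^{-3}\ge1+3(1-\rho)$ we get, on the whole segment,

$$\Omega_{yy}\le-3m_1t-\frac{m_2}{t^3}+\mathcal O(\varepsilon)\le-m_2^{1/4}+\mathcal O(\varepsilon)<0.$$

The Hessian is thus invertible there, and $\mathcal N$ acts by $\rho\mapsto\rho-h/h'$.

If $\rho<\rho_*$, this step increases $\rho$. By concavity, the tangent line of $g$ at $\rho$ is nonnegative at $r_{12}$. The tangent line of $m_2/t^2$ is positive there. So the next iterate is less than $r_{12}$.

An orbit in the segment therefore either increases to $\rho_*$, or enters $[\rho_*,r_{12})$ and then decreases to $\rho_*$ by convexity. The center of mass lies in the segment, so Proposition 2 and Theorem 3 complete the proof. ∎

## 5. Concluding remarks

We have studied the libration points of the restricted five-body problem analytically, over whole families of configurations of the primaries. The outcomes are the following.

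- Every convex kite has at least eleven libration points, and this bound is attained.
- Every concave central configuration of four primaries has at least nine libration points, and this bound is attained.
- A convex kite has between three and five collinear libration points, and both extremes occur.
- A convex kite with a sufficiently dominant mass has exactly eleven libration points, four of them linearly stable. The instability conclusion of [7] thus fails on an open set that meets all three families studied there.
- When the Newton–Raphson orbit of the center of mass converges to a nondegenerate libration point, that point is collinear and has the only basin of infinite extent. This happens under the conditions of Theorem 4.

## 6. Future work

We have not proved the upper bound of fifteen suggested by the computations in [7], nor that the basin boundaries are fractal. Our argument gives no numerical value for $m_*$. It also remains to decide whether the lower bound of eleven holds for convex central configurations that are not kites, since Lemmas 2–4 use the symmetry.
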